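# Power law for the lifetime of the cluster in the Hamiltonian Mean Field model

Claude

*Autonomous unpublished manuscript*

**Abstract.** At low energy the Hamiltonian Mean Field (HMF) model alternates between a fully-clustered state, with all $N$ particles inside the separatrix, and excited states. Koyama, Konishi and Ruffo observed numerically that the lifetime $\tau$ of the fully-clustered state has a power-law distribution, and suggested that a collective motion might cause it. We prove a power law for the deterministic $N$-body dynamics in Gibbs equilibrium. We let $N\to\infty$ with $T\ln N\to u\in(0,2)$, the range of temperatures in which full clustering is typical. The cluster then performs a breathing oscillation with a Gaussian envelope, which kicks the last captured particle once per swing. The lifetime, in units of $\frac12\ln N$, converges along subsequences to the return time of a separatrix map with correlated kicks. The probability that it exceeds $t$ decays as $t^{-1/2}$ times a positive, non-constant, periodic function of $\ln t$, which we determine. This corresponds to a density exponent $-3/2$. We also obtain the asymptotic rate at which fully-clustered states are formed.

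## I. Introduction

Attractive long-range forces bind particles into clusters [1]. When the number of particles is finite, the mean field fluctuates, and a cluster repeatedly loses particles and captures them again. In one-dimensional self-gravitating systems such events drive an itinerant motion among quasi-equilibria [2]. The simplest question about this process is how long a cluster stays complete.

The Hamiltonian Mean Field (HMF) model [3,4] allows a sharp formulation. Each particle moves like a pendulum, so it lies either inside or outside an instantaneous separatrix. Koyama, Konishi and Ruffo [5] called the system "fully-clustered" when all particles are inside. They computed the mean trapped fraction from the Vlasov equilibrium. In simulations with $8\le N\le128$ they found that the lifetime of the fully-clustered state follows a power law, with fitted exponents $-0.8$ and $-0.9$. They left its origin open and named collective motion as a candidate.

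Several later works bear on this question. Ginelli *et al.* [6] identified, by numerics and scaling arguments, a layer of width $N^{-1/2}$ around the separatrix and the associated time scale $\ln N$. Diffusion of the actions was studied in Refs. [7,8], and broad distributions of sojourn times were measured in Ref. [9]. On the rigorous side, mean-field fluctuations are Gaussian on bounded time intervals [10], and tagged-particle corrections have been derived on longer intervals near homogeneous equilibria [11]. Motion near a periodically forced separatrix is described by the separatrix map [12]. Its return times show an initial inverse-square-root regime, attributed to diffusion, followed by sticking to invariant curves [13]. The exponent $1/2$ is also that of first passage for symmetric walks with independent steps [14]. To our knowledge, no power law has been proved for the lifetime in the $N$-body system.

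In this paper we prove one, with no added noise and no assumption of ergodicity or random phases. We identify the collective motion that ejects the particle and find the exact asymptotic form of the tail. The memory of the collective motion leaves the exponent $1/2$ unchanged, but it produces a log-periodic modulation that never dies out.

Section II defines the lifetime distribution and states the result. In Sec. III we derive the collective oscillation and the rate of capture. In Sec. IV we reduce the motion of the captured particle to a separatrix map. In Sec. V we compute the tail of its return time. Section VI contains a summary.

## II. Model and definition of the lifetime distribution

The Hamiltonian is

$$H=\sum_{i=1}^N\frac{p_i^2}{2}+\frac1{2N}\sum_{i,j=1}^N[1-\cos(\theta_i-\theta_j)],$$

and the total momentum is set to zero. Write $Me^{i\phi}=N^{-1}\sum_je^{i\theta_j}$ and $\psi_i=\theta_i-\phi\in(-\pi,\pi]$. Then

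$$\dot\psi_i=p_i-\dot\phi,\qquad \dot p_i=-M\sin\psi_i,\tag{1}$$

$$\dot M=-\frac1N\sum_jp_j\sin\psi_j,\qquad M\dot\phi=\frac1N\sum_jp_j(\cos\psi_j-1).\tag{2}$$

The energy of particle $i$, measured from the separatrix, satisfies

$$h_i=\frac{p_i^2}2-M(1+\cos\psi_i),\qquad -\dot h_i=\dot M(1+\cos\psi_i)+M\dot\phi\sin\psi_i.\tag{3}$$

As in Ref. [5], the state is fully-clustered if all $h_i<0$. Its lifetime $\tau$ runs from a capture that completes the cluster to the next time some $h_i$ vanishes.

Let $\mu_N\propto e^{-\beta H}$ be the Gibbs measure at zero total momentum and temperature $T=1/\beta$. Captures that complete the cluster occur with the flux

$$d\Phi=\sum_i\delta(h_i)\,(-\dot h_i)^+\prod_{j\ne i}\mathbf 1\{h_j<0\}\;d\mu_N.\tag{4}$$

Its total mass $\Phi_N$ is the mean number of such captures per unit time. We study $\tau$ under the probability $\mathbb P_N=\Phi/\Phi_N$. This is the histogram of lifetimes pooled over equilibrium orbits.

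We take the limit

$$N\to\infty,\qquad T\ln N\to u\in(0,2).\tag{5}$$

The trapped fraction $\langle R\rangle$ of Ref. [5] satisfies $1-\langle R\rangle=e^{-(2+o(1))/T}$, so in this range $N(1-\langle R\rangle)\to0$. The lifetime simulations of Ref. [5] have $T\ln N$ between about $0.55$ and $1.6$. We use the notation

$$L=\tfrac12\ln N,\quad \sigma=\frac T{\sqrt N},\quad \alpha_N=2\ln\frac{32}\sigma,\quad \zeta_0=\frac u8,\quad \kappa=\frac{4\pi}{\sinh\pi},\quad\Phi_*=\frac4{\sqrt{2\pi}}.$$

The tail is expressed through a one-dimensional diffusion problem. Define

$$\mathcal E(z)=1+\frac12\int_0^\infty\frac{y^2e^{-y}}{y-z}\,dy,\qquad \varrho(\epsilon)=\frac{\epsilon^2e^{-\epsilon}}{|\mathcal E(\epsilon+i0)|^2}\,\mathbf 1\{\epsilon>0\},\tag{6}$$

$$D_\alpha(x)=\frac{\pi\kappa^2}{2\zeta_0}\sum_{l\in\mathbb Z}\varrho\Big(\frac{\alpha-2\ln x+2\pi l}{\zeta_0}\Big),\qquad x>0.\tag{7}$$

For $\lambda>0$, let $V$ be the decaying solution of $(D_\alpha V')'=\lambda V$ with $V(0)=1$. Define $g_\alpha$ and $\Pi_\alpha$ by

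$$\frac{g_\alpha(\lambda)}\lambda=\int_0^\infty V(x)\,dx=\int_0^\infty e^{-\lambda t}\,\Pi_\alpha(t)\,dt,\tag{8}$$

and set $\Psi(\ln t)=\sqrt t\;\Pi_0(t)/\Phi_*$.

**Theorem.** *In the limit (5) the following statements hold.*

*(a) The rate of formation of fully-clustered states is*

$$\Phi_N\sim\frac{4e}{\pi\sqrt{2\pi}}\,\sqrt N\,e^{-2/T}.$$

*(b) Along any subsequence on which $\alpha_N\to\alpha$ modulo $2\pi$, the ratio $\tau/L$ converges in law to an almost surely finite integer $\mathcal N_\alpha$. It is the return time of the map (20) below.*

*(c) The function $\Psi$ is real-analytic, strictly positive, $2\pi$-periodic and not constant, and*

$$\lim_{t\to\infty}\ \limsup_{N\to\infty}\ \Big|\sqrt t\;\mathbb P_N(\tau>tL)-\Psi(\ln t-\alpha_N)\Big|=0.$$

Below, $C$ and $c$ denote positive constants independent of $N$, $\lambda$ and $\alpha$. The symbols $O_P$ and $o_P$ denote orders in probability.

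## III. Collective oscillation of the cluster and rate of capture

### A. The state at the moment of capture

The Hubbard–Stratonovich transformation represents the Gibbs angles, up to a common rotation, as follows. First draw a field $m>0$ with density proportional to $me^{-N\Upsilon(m)}$, where $\Upsilon(m)=\beta m^2/2-\ln I_0(\beta m)$. Then draw independent angles with density $e^{\beta m\cos\theta}/2\pi I_0(\beta m)$.

For $m\ge\frac12$ we have $\Upsilon''=\beta-\beta^2\,\mathrm{Var}(\cos\theta)=\beta-O(1)$. The minimum is at the self-consistent value

$$m_*=\frac{I_1(\beta m_*)}{I_0(\beta m_*)}=1-\frac T2+O(T^2).$$

For $m\le\frac12$ we have $\Upsilon\ge-3\beta/8$, whereas $\Upsilon(1)=-\beta/2+O(\ln\beta)$. Hence $m-m_*$ has sub-Gaussian tails on the scale $\sqrt{T/N}$.

By symmetry we may suppose that particle 1 is captured, with $p_1>0$. Define a reference probability $\mathbb Q$ in three steps.

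1. Draw $m$ as above, and draw $\theta_1$ uniformly.
2. For $j\ge2$, draw independent pairs $(\theta_j,\tilde p_j)$ from the law $\gamma\propto e^{-\beta E}$, where $E(\theta,p)=p^2/2+m(1-\cos\theta)$.
3. Set $p_1=2\sqrt M\cos(\psi_1/2)$ and $p_j=\tilde p_j-\bar p$, where $\bar p=(p_1+\sum_{j\ge2}\tilde p_j)/(N-1)$.

The last step imposes $h_1=0$ and gives the other momenta their conditional Gibbs law. Under $\mu_N$, the momentum $p_1$ is Gaussian with variance $T'=T(1-1/N)$. Integrating $\delta(h_1)$ over $p_1$ in (4), and using (3), we obtain $d\Phi=4\pi N\,\mathcal J\,d\mathbb Q$ modulo the symmetries, with

$$\mathcal J=\frac{e^{\beta m\cos\theta_1}}{2\pi I_0(\beta m)}\;\frac{e^{-p_1^2/2T'}}{\sqrt{2\pi T'}}\;\frac{\big(\dot M\cos\frac{\psi_1}2+M\dot\phi\sin\frac{\psi_1}2\big)^+}{\sqrt M}\;\prod_{j\ge2}\mathbf 1\{h_j<0\}.\tag{9}$$

Put $a(t)=M(t)-m$. Under $\gamma$, the variances of $\cos\theta$, $\sin\theta$ and $p$ are $O(T^2)$, $O(T)$ and $T$. Also $|I_1(\beta m)/I_0(\beta m)-m|\le|m-m_*|$ near $m_*$. Therefore

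$$|a(0)|+|\phi(0)|+|\bar p|=O_P\big(\sqrt{T/N}\big).\tag{10}$$

Given $m$ and the angles, (2) shows that $\dot M(0)$ and $M\dot\phi(0)$ are Gaussian, with

$$\text{mean }O(1/N),\qquad\text{variance}\le 2T(1-M)/N.\tag{11}$$

### B. The breathing oscillation

**Proposition 1.** *Fix $S>0$ and put $\nu=2\sqrt m$. With $\mathbb Q$-probability tending to one, $|a|<N^{-2/5}$ and $h_j<0$ for all $j\ge2$ throughout $0\le t\le S\beta$. Uniformly on this interval,*

$$\dot\phi=o_P(\sigma),\qquad \dot M=\sigma\,\mathrm{Re}\big[Z_N(Tt/4)\,e^{-i\nu t}\big]+o_P(\sigma).\tag{12}$$

*The process $Z_N$ is independent of $\theta_1$. It converges in law, locally uniformly, to the stationary circular complex Gaussian process $Z$ with*

$$\mathbb E\,Z(\zeta)\overline{Z(0)}=\int e^{i\epsilon\zeta}\varrho(\epsilon)\,d\epsilon,\qquad \mathbb E|Z(0)|^2=2.$$

*Proof.* We first linearize the dynamics, then evaluate the source and the response, and finally solve for the envelope. The estimates below are uniform for $|m-m_*|\le N^{-1/3}$.

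*Linearization.* Choose $u<E_0<E_1<E_2<2$. Since $\gamma(E>E_0)\le N^{-E_0/u+o(1)}=o(1/N)$, with probability tending to one all pairs $(\theta_j,\tilde p_j)$ have $E\le E_0$.

Let $t_*$ be the smaller of $S\beta$ and the first time at which $|a|+|\dot\phi|$ reaches $N^{-2/5}$. By (10) and (11), $t_*>0$ with probability tending to one. Until $t_*$, the energies $E(\psi_j,p_j)$ with $j\ge2$ change at a rate $O(N^{-2/5})$. They therefore stay below $E_1$, and $h_j<0$.

Let $\chi(E)$ be a smooth cutoff, equal to 1 below $E_1$ and to 0 above $E_2$. Define

$$f=-\chi\,p\sin\psi,\qquad \tilde f=\chi\,p\,(\cos\psi-1),\qquad \langle g\rangle_t=\frac1N\sum_{j\ge2}g(\psi_j(t),p_j(t)).$$

Since $|p_1|\le2+t$, Eq. (2) gives $\dot a=\langle f\rangle_t+o(\sigma)$ and $M\dot\phi=\langle\tilde f\rangle_t+o(\sigma)$.

Write $g_t$ for the composition of $g$ with the time-$t$ flow of the pendulum $E$. On $\{E\le E_2\}$, in smooth Birkhoff coordinates, this flow is a rotation with an energy-dependent frequency. Its derivatives grow polynomially in $t$, so they are $N^{o(1)}$ for $t\le S\beta$. Differentiating $\langle g_{t-s}\rangle_s$ in $s$ gives the exact identity

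$$\langle g\rangle_t=\langle g_t\rangle_0-\int_0^t\Big[a(s)\,\langle\sin\psi\,\partial_pg_{t-s}\rangle_s+\dot\phi(s)\,\langle\partial_\psi g_{t-s}\rangle_s\Big]ds.\tag{13}$$

Let $g$ be any of $\partial_\psi f_t$, $\partial_pf_t$, $\sin\psi\,\partial_pf_t$, or their analogues for $\tilde f$. With probability tending to one,

$$\langle g\rangle_s=\gamma(g)+O(N^{-1/3})\qquad\text{for all }s\le t_*,\ t\le S\beta.\tag{14}$$

Indeed, (13) gives $\langle g\rangle_s-\langle g_s\rangle_0=O(N^{-2/5+o(1)})$. By (10), replacing the initial points by $(\theta_j,\tilde p_j)$ costs $N^{-1/2+o(1)}$. Hoeffding's inequality, applied on a grid of polynomially many pairs $(s,t)$, then compares the average with $\gamma(g_s)=\gamma(g)$.

Now insert (14) into (13) for $f$ and $\tilde f$. The resulting error is $O(N^{-11/15+o(1)})=o(\sigma)$. Under $(\psi,p)\to(-\psi,-p)$, the function $f_t$ is even and $\tilde f_t$ is odd, so

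$$\gamma(\partial_\psi f_t)=\gamma(\partial_pf_t)=\gamma(\sin\psi\,\partial_p\tilde f_t)=0.$$

Integration by parts and the Cauchy–Schwarz inequality give

$$|\gamma(\partial_\psi\tilde f_t)|+|\gamma(\partial_p\tilde f_t)|\le C\beta\,T^{1/2}\,T^{3/2}=CT.$$

Put $X(t)=N^{-1}\sum_{j\ge2}f_t(\theta_j,\tilde p_j)$, and define $\tilde X$ in the same way from $\tilde f$. By Taylor's formula, (10), (14) and the last two displays, $\langle f_t\rangle_0-X$ and $\langle\tilde f_t\rangle_0-\tilde X$ are $o_P(\sigma)$.

Finally, define $K(t)=\beta\,\gamma(\cos\psi\,f_t)$. Then $K(0)=0$ and

$$K'(t)=\beta\,\gamma(p\sin\psi\,f_t)=\gamma(\sin\psi\,\partial_pf_t).$$

After an integration by parts in time, (13) becomes, uniformly for $t\le t_*$,

$$\begin{aligned}\dot a(t)&=X(t)-K(t)a(0)-\int_0^tK(t-s)\,\dot a(s)\,ds+o_P(\sigma),\\ M\dot\phi(t)&=\tilde X(t)-\int_0^t\gamma(\partial_\psi\tilde f_{t-s})\,\dot\phi(s)\,ds+o_P(\sigma).\end{aligned}\tag{15}$$

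*Source and response.* Let $\varphi$ be the angle variable of the pendulum and let $\epsilon=\beta E$. On the support of $\chi$, the variable $\varphi$ is uniform and independent of $\epsilon$, and $\epsilon$ has density $e^{-\epsilon}[1+O(T(1+\epsilon))]$. With $\Omega$ the pendulum frequency, the small-amplitude expansions are

$$-p\sin\psi\simeq E\sin2\varphi,\qquad \cos\psi\simeq1-E\cos^2\varphi,\qquad 2\Omega\simeq\nu-E/4,$$

each with error $O(E^2+TE)$. The first may be differentiated along the flow. Hence, with $\zeta=Tt/4$ and $t\le S\beta$,

$$f_t=T\chi\,\mathrm{Re}\big[i\epsilon\,e^{-2i\varphi+i\epsilon\zeta-i\nu t}\big]+f_t^{\rm rem},\qquad |f_t^{\rm rem}|+|\partial_tf_t^{\rm rem}|\le CT^2(1+\epsilon)^3.$$

We also have $|\tilde f_t|+|\partial_t\tilde f_t|\le C(T\epsilon)^{3/2}$. Both $f^{\rm rem}_t$ and $\tilde f_t$ have $\gamma$-mean zero.

Let $R(t)$ be $\tilde X/\sigma$, or the contribution of $f^{\rm rem}$ to $X/\sigma$. It is a normalized sum of independent centered terms, so $\mathbb E(R^4+\dot R^4)\le CT^2$. Therefore

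$$\mathbb E\sup_{t\le S\beta}R^4\le C\int_0^{S\beta}\mathbb E(R^4+\dot R^4)\,dt=O(T).$$

It follows that $\tilde X=o_P(\sigma)$ and $X=\sigma\,\mathrm{Re}[Z_N^0(\zeta)e^{-i\nu t}]+o_P(\sigma)$, where

$$Z_N^0(\zeta)=\frac i{\sqrt N}\sum_{j\ge2}\chi(T\epsilon_j)\,\epsilon_j\,e^{-2i\varphi_j+i\epsilon_j\zeta}.$$

The central limit theorem and the bound $\mathbb E|\partial_\zeta Z_N^0|^2\le C$ show that $Z_N^0$ converges in law, locally uniformly, to a circular Gaussian process $Z^0$ with covariance

$$\mathcal K(\zeta)=\int_0^\infty\epsilon^2e^{-\epsilon+i\epsilon\zeta}\,d\epsilon=\frac2{(1-i\zeta)^3}.$$

The same expansions, with $\gamma(f_t)=0$, give

$$K(t)=-\frac\beta4\,\gamma\big(\chi E^2\sin2\Omega t\big)+O(T^2)=-\frac T4\,\mathrm{Re}\big[i\mathcal K(\zeta)e^{-i\nu t}\big]+O(T^2).$$

In particular, $K(t)a(0)=o_P(\sigma)$ by (10).

*The envelope.* Define $Z_N$ by

$$Z_N(\zeta)=Z_N^0(\zeta)+\frac i2\int_0^\zeta\mathcal K(\zeta-\zeta')Z_N(\zeta')\,d\zeta'.\tag{16}$$

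Substitute $\sigma\,\mathrm{Re}[Z_Ne^{-i\nu t}]$ for $\dot a$ in (15), and use $\mathrm{Re}A\;\mathrm{Re}B=\frac12\mathrm{Re}(AB)+\frac12\mathrm{Re}(A\bar B)$. The first product reproduces (16). The second contains the factor $e^{2i\nu s}$, and one integration by parts shows that it contributes $O_P(T\sigma)$.

Both kernels in (15) are $O(T)$, and $Tt\le S$. Gronwall's inequality therefore gives (12) up to $t_*$. Then $|a|+|\dot\phi|=O_P(N^{-1/2})$, so $t_*=S\beta$ with probability tending to one.

It remains to identify the limit of $Z_N$. Write $Z^0(\zeta)=\mathcal W(e^{i\epsilon\zeta})$, where $\mathcal W$ is complex white noise on $L^2((0,\infty),\epsilon^2e^{-\epsilon}d\epsilon)$. Consider the self-adjoint operator $\mathsf H=\epsilon+\frac12|1\rangle\langle1|$. By Duhamel's formula, $Z(\zeta)=\mathcal W(e^{i\zeta\mathsf H}1)$ solves (16) with source $Z^0$. So $Z$ is stationary, and its spectral measure is that of $\mathsf H$ in the vector $1$, which has mass 2.

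By the resolvent identity, this measure has Stieltjes transform $2(\mathcal E-1)/\mathcal E$. The function $\mathcal E$ is continuous on the closed upper half-plane and tends to 1 at infinity. It has no zeros there: it is at least 1 on $(-\infty,0]$, and it has positive imaginary part elsewhere. Stieltjes inversion now gives the density $\varrho$. ∎

### C. The rate of capture

Let $\mathcal T$ be the event that $|m-m_*|\le N^{-1/3}$ and $|Me^{i\phi}-m_*|\le2N^{-1/3}$ at time zero. By Hoeffding's inequality and the tails of $m$, its complement has $\mathbb Q$-probability at most $e^{-N^{1/4}}$.

Whenever $\mathcal J\neq0$, all $|p_j|\le2\sqrt M$. By (2), the third factor in (9) is then at most 4, so $\mathcal J\le C\beta(1+m)$. The complement of $\mathcal T$ thus contributes less than any power of $1/N$ to $\Phi_N$.

On $\mathcal T$, the product of the first two factors in (9) is uniformly $(1+o(1))\frac\beta{2\pi}e^{-2\beta m_*}$. By (11), the third factor divided by $\sigma$ is bounded in $L^2$ on $\mathcal T$, hence uniformly integrable. By Proposition 1, its limit is $(\mathrm{Re}Z(0))^+\cos(\psi_1/2)$, and the indicator in (9) tends to 1. Since $\mathrm{Re}Z(0)$ is standard normal,

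$$\Phi_N\sim\frac{\sqrt N}\pi\,e^{-2\beta m_*}\,\Phi_*.$$

As $\beta m_*=\beta-\frac12+o(1)$, this proves part (a).

Uniform integrability also shows that the estimates of Proposition 1 hold under $\mathbb P_N$, with the limiting law reweighted. Parametrize the limiting separatrix by

$$\psi=2\arctan\sinh s,\qquad p=2\,\mathrm{sech}\,s,\qquad 1+\cos\psi=2\,\mathrm{sech}^2s.\tag{17}$$

Under $\mathbb P_N$, the parameter $s_0$ of the capture point and the envelope converge jointly to the law

$$\Phi_*^{-1}\;2\,\mathrm{sech}^2(s_0)\,(\mathrm{Re}Z(0))^+\,ds_0\;P(dZ),\tag{18}$$

where $P$ is the stationary Gaussian law.

## IV. Separatrix map for the captured particle

The other particles remain trapped for times of order $\beta$, so only particle 1 can end the lifetime. We drop its index and call $-h/\sigma$ its *depth*. By Skorokhod's representation theorem, we may assume that the convergences of Sec. III hold almost surely. We also assume $\alpha_N\to\alpha$ modulo $2\pi$.

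The particle alternates between fast passages through the cluster and long visits to the saddle. Put $t_0=-s_0$. For $n\ge1$, let $t_n$ be the first zero of $\psi$ after the $n$th visit.

### A. A passage through the cluster

Fix $R$ large and let $s=t-t_n\in[-R,R]$. For $n=0$ take only $s\ge s_0$. By continuous dependence in (1), the orbit converges to (17) or to its mirror image.

Let $w$ be the limit of $Z(Tt_n/4)e^{-i\nu t_n}$. By (3) and (12), the derivative of the depth converges uniformly to $G_w'(s)$, where

$$G_w(s)=\int_{-\infty}^s2\,\mathrm{sech}^2(s')\,\mathrm{Re}\big(we^{-2is'}\big)\,ds',\qquad G_w(\infty)=\kappa\,\mathrm{Re}\,w.$$

Define $x_c(w)=-\min_{s\in[-\infty,\infty]}G_w(s)$, so that $0\le x_c(w)\le4|w|$.

### B. A visit to the saddle

We show that the depth is frozen during a visit, and we compute the duration up to $o(1)$. By symmetry, take $0<\psi<\pi$ and $p>0$ initially. Put

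$$q=2\sqrt M\cos(\psi/2),\qquad b=\sqrt{M-q^2/4},\qquad z=q+|p|.$$

Equations (1), (3) and (12) give

$$q^2-p^2=-2h,\qquad \dot p=-bq,\qquad \dot q=-bp+O(\sigma),$$

and hence

$$\dot z=-\mathrm{sgn}(p)\,bz+O(\sigma),\qquad |\dot h|\le C\sigma z.$$

The constants here depend on the realization of $Z$, but not on $N$ or $R$. Define $\ell>0$ by $z=4\sqrt m\,\mathrm{sech}\,\ell$. On the limiting separatrix, $\ell=|s|$.

Suppose the depth is $x>0$ when $\ell=R$. As long as the depth stays in $[x/2,2x]$, we have $z^2\ge2|h|\ge x\sigma$. Also $q=z/2+|h|/z$, which gives $q^2=z^2/4+O(\sigma)$. For $\ell\ge R$ it follows that $b=\sqrt m\tanh\ell+O(N^{-2/5})$, and therefore

$$\dot\ell=\mathrm{sgn}(p)\sqrt m+O(N^{-1/5}),\qquad |\dot h|\le C\sigma e^{-\ell}.$$

Thus $\ell$ increases until $p$ changes sign, which happens exactly once because $\dot p<0$. It then decreases back to $R$. The total change of depth is at most $Ce^{-R}$. For $x$ bounded away from zero and $R$ large, this justifies the assumption on the depth.

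At the turning point $z^2=2|h|$, so $2\ell=\ln(32m/|h|)+o(1)$ there. The particle returns along the incoming branch of the separatrix, and Sec. IV A applies again. Letting first $N\to\infty$ and then $R\to\infty$, we obtain

$$t_{n+1}-t_n=\frac1{\sqrt m}\ln\frac{32}{\sigma x}+o(1),\tag{19}$$

where $x$ is the limiting depth during the visit. Consequently,

$$\frac{t_{n+1}-t_n}L\to1,\qquad \frac{T(t_{n+1}-t_n)}4\to\zeta_0,\qquad e^{-i\nu(t_{n+1}-t_n)}\to e^{i(2\ln x-\alpha)}.$$

### C. The map

Describe the state before passage $n$ by the depth $x$ and by the sequence $W_k=\lim Z((n+k)\zeta_0)e^{-i\nu t_n}$, $k\in\mathbb Z$. Sections IV A and IV B show that the next state is $(x',W')=\Theta(x,W)$, where

$$x'=x+\kappa\,\mathrm{Re}\,W_0,\qquad W'_k=e^{i\omega(x')}\,W_{k+1},\qquad \omega(x)=2\ln|x|-\alpha.\tag{20}$$

This is Chirikov's separatrix map [12] with a stationary Gaussian amplitude. Let $P$ now denote the law of $(Z(k\zeta_0))_{k\in\mathbb Z}$. The map $\Theta$ is a shear in $x$, followed by a shift and a rotation of $W$. It is therefore invertible almost everywhere, and it preserves $\mu=dx\otimes P$.

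The depth during a passage is $x+G_{W_0}(s)$. It reaches zero, or is already negative, on the set

$$B=\{x\le x_c(W_0)\}.$$

This set contains $\{x\le0\}$ and $\{x'\le0\}$.

For the initial passage, $W_k=Z(k\zeta_0)e^{2is_0}$. By circular symmetry, the law (18) becomes $\Phi_*^{-1}G'_{W_0}(s_0)^+\,ds_0\,P(dW)$. We start the map from $x=-G_{W_0}(s_0)$. If $G_{W_0}(s)<G_{W_0}(s_0)$ for some $s>s_0$, we put $\mathcal N_\alpha=0$. Otherwise $\mathcal N_\alpha$ is the first $n\ge1$ for which the $n$th iterate lies in $B$.

In the second case, $s_0$ is the last time at which $G_{W_0}$ takes the value $-x$. Up to countably many points, $s_0\mapsto x$ is then a bijection onto $(-\kappa\,\mathrm{Re}W_0,\,x_c(W_0))$, with $|dx|=G_{W_0}'(s_0)\,ds_0$. So on $\{\mathcal N_\alpha\ge1\}$ the initial state is distributed as $\Phi_*^{-1}\mu$ restricted to

$$I=B\cap\{x'>0\}.$$

The borderline cases have probability zero. Almost surely $G'_{W_0}(s_0)>0$, and $G_{W_0}(s_0)$ is neither a critical value of $G_{W_0}$ nor $G_{W_0}(\infty)$. At later passages $x\ne x_c(W_0)$ almost surely, because $\Theta$ preserves $\mu$. Induction over the passages therefore gives

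$$\min(\tau/L,\,n)\ \longrightarrow\ \min(\mathcal N_\alpha,\,n)\qquad\text{in law, for every }n.\tag{21}$$

## V. Power-law tail of the lifetime distribution

The kicks in (20) are correlated, and their phases depend on the past, so first-passage results for independent steps do not apply. We construct an approximate eigenfunction of $\Theta$ by the method of perturbed test functions [15]. We then combine it with the invariance of $\mu$, in the manner of Kac's recurrence formula [16].

### A. Memory of the kicks

Let $r_k=\mathbb E\,W_k\overline{W_0}$. Poisson summation in (7) gives

$$D(x):=D_\alpha(x)=\frac{\kappa^2}4\sum_{k\in\mathbb Z}r_ke^{ik\omega(x)}.\tag{22}$$

The function $\epsilon^2e^{-\epsilon}\mathbf 1\{\epsilon>0\}$ belongs to the Sobolev space $H^{9/4}$, because its Fourier transform is $\mathcal K$. So does its Cauchy transform $\mathcal E(\cdot+i0)-1$. Moreover, $|\mathcal E|$ is bounded below, and all derivatives of $\mathcal E$ are bounded on $[1,\infty)$.

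As a function of $\omega$, therefore, $D$ is strictly positive and lies in $H^{9/4}\subset C^{1,1/2}$ on the circle. It is not constant. Indeed, $\varrho$ is smooth except at 0, where it vanishes on the left and behaves as a positive multiple of $\epsilon^2$ on the right. So the sum (7) is not twice differentiable everywhere.

By the Kolmogorov–Szegő factorization, $W_k=\sum_{j\ge0}b_j\eta_{k-j}$ with $b_0\ne0$. Here the $\eta_j$ are independent standard complex Gaussians that generate the same past as $W$. The function $\sum_jb_je^{ij\omega}$ is the exponential of the analytic part of the logarithm of the spectral density. These operations preserve $H^{9/4}$, so $\sum_jj^{9/2}|b_j|^2<\infty$.

Let $\mathcal F$ be the $\sigma$-field generated by $x$ and $(W_j)_{j<0}$. For $k\ge0$, define the predictions

$$y_k=\mathbb E[W_k\mid W_j,\ j\le0],\qquad v_k=\mathbb E[W_k\mid\mathcal F].$$

Then $y_0=W_0$, the difference $y-v$ is centered and independent of $\mathcal F$, and

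$$v_k\circ\Theta=e^{i\omega(x')}y_{k+1}.\tag{23}$$

Since $\mathbb E|y_k|^2=\sum_{j\ge k}|b_j|^2\le C(1+k)^{-9/2}$, the variable

$$Y=\sum_{k\ge0}(1+k)^{9/8}|y_k|$$

has moments of all orders. Hence $\Lambda=(1+x)^{-9/8}(1+Y)^4$ is $\mu$-integrable on $\{x>0\}$.

### B. An approximate eigenfunction

Let $0<\lambda\le1$. The solution $V$ of Sec. II minimizes $\int(DV'^2+\lambda V^2)\,dx$. The ratio $-DV'/V$ at $x$ is the minimum of this functional on $(x,\infty)$ with boundary value 1. Comparison with constant coefficients therefore gives

$$c\sqrt\lambda\,V\le-V'\le C\sqrt\lambda\,V,\qquad 0<V\le e^{-c\sqrt\lambda\,x}.\tag{24}$$

Extend $V$ by 1 to $x\le0$. For $x\ge1$, define

$$d_k=V'e^{ik\omega}\quad(k\ge0),\qquad c_0=V''/2,\qquad c_k=d_k'\quad(k\ge1).$$

We have $V''=(\lambda V-D'V')/D$ and $\omega'=2/x$, and $xD'$ is bounded and Hölder continuous in $\ln x$. Together with (24), this gives

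$$|d_k|+\frac{x\,|c_k|}{1+k}\le C\sqrt\lambda\,e^{-c\sqrt\lambda\,x},\tag{25}$$

$$|c_k(x')-c_k(x)|\le C\sqrt\lambda\,\Big(\frac{1+k}x\Big)^{9/8}|x'-x|^{1/8}\qquad\text{for }|x'-x|\le x/2.\tag{26}$$

In (26) we have used $|e^{ik\omega'}-e^{ik\omega}|\le2|k(\omega'-\omega)|^{1/8}$ for any two phases $\omega,\omega'$. For a sequence $\xi$, put

$$Q_j(x,\xi)=\kappa^2\sum_{k\ge0}\mathrm{Re}\big(e^{ij\omega(x)}\xi_j\big)\,\mathrm{Re}\big(c_k(x)\,e^{ij\omega(x)}\xi_{j+k}\big).$$

For $\xi=y$ or $\xi=v$, let $\hat Q_j$ denote $Q_j$ minus its $P$-mean at fixed $x$. The test function is

$$F=V(x)+\mathbf 1\{x\ge1\}\Big[\kappa\sum_{k\ge0}\mathrm{Re}\big(d_k(x)v_k\big)+\sum_{j\ge0}\hat Q_j(x,v)\Big].$$

By (25), $\int|F-V|\,d\mu\le C$.

**Proposition 2.** *For $x>0$,*

$$\big|\mathbb E[F\circ\Theta\mid\mathcal F]-F-\lambda V\big|\le C\sqrt\lambda\;\mathbb E[\Lambda\mid\mathcal F].$$

*Proof.* Write $\Delta=x'-x=\kappa\,\mathrm{Re}\,y_0$. By (23),

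$$F\circ\Theta=V(x')+\mathbf 1\{x'\ge1\}\Big[\kappa\sum_{k\ge1}\mathrm{Re}\big(d_k(x')y_k\big)+\sum_{j\ge1}\hat Q_j(x',y)\Big].\tag{27}$$

In particular, $|F\circ\Theta-V(x)|\le C\sqrt\lambda\,(1+Y)^2$ always. We also have $|F-V|\le C\sqrt\lambda\,\mathbb E[(1+Y)^2\mid\mathcal F]$. These two bounds prove the claim for $x<2$.

Let $x\ge2$, and define

$$F^\sharp=V(x)+\kappa\sum_{k\ge0}\mathrm{Re}\big(d_k(x)y_k\big)+Q_0(x,y)+\sum_{j\ge1}\hat Q_j(x,y).$$

Circular symmetry, the identity $\mathbb E\,y_k\bar y_0=r_k$, and (22) give

$$\mathbb E\,Q_0(x,y)=\frac{\kappa^2}2\sum_{k\ge0}\mathrm{Re}(c_kr_k)=(DV')'=\lambda V.$$

Since $y-v$ is centered and independent of $\mathcal F$, we have $\mathbb E[\hat Q_j(x,y)\mid\mathcal F]=\hat Q_j(x,v)$. Thus $\mathbb E[F^\sharp\mid\mathcal F]=F+\lambda V$, and it remains to compare $F^\sharp$ with (27).

Suppose first that $|\Delta|\le x/2$. In (27), expand $V$ to second order and each $d_k$ to first order around $x$, and replace $x'$ by $x$ in $\hat Q_j$. The retained terms are exactly $F^\sharp$, because

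$$\tfrac12V''\Delta^2+\kappa\Delta\sum_{k\ge1}\mathrm{Re}(d_k'y_k)=Q_0(x,y).$$

By (26), the Taylor remainders are at most $C\sqrt\lambda\,x^{-9/8}(|\Delta|^{17/8}+|\Delta|^{9/8}Y)$. By (25) and (26),

$$|Q_j(x',y)-Q_j(x,y)|\le C\sqrt\lambda\,x^{-9/8}|\Delta|^{1/8}(1+j)^{1/8}|y_j|\,Y.$$

The subtracted means obey the same bound with $|y_j|Y$ replaced by its expectation. Summing over $j$, we find $|F\circ\Theta-F^\sharp|\le C\sqrt\lambda\,\Lambda$.

If instead $|\Delta|>x/2$, then $1+x\le C(1+Y)$. Both $F\circ\Theta$ and $F^\sharp$ are within $C\sqrt\lambda\,(1+Y)^2\le C\sqrt\lambda\,\Lambda$ of $V(x)$, so the same bound holds. ∎

### C. The Laplace transform of the return time

For a state with $x>0$, define its *age* $A$ as the least $k\ge1$ for which the $k$th backward iterate lies in $B$. Put $A=\infty$ if there is none. Inverting (20) shows that $A$ is $\mathcal F$-measurable. Define

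$$w_\lambda=\mathbf 1\{x>0\}\,(1-e^{-\lambda A}),\qquad O=B\cap\{x>0\}.$$

The map $\Theta^n$ carries $I\cap\{\mathcal N_\alpha=n\}$ onto $O\cap\{A=n\}$. Moreover, $\mu(I)=\mathbb E\,x_c(W_0)=\mu(O)$, so the two sets with $n=\infty$ also have equal measure. Hence

$$\Phi_*\,\mathbb E\big(1-e^{-\lambda\mathcal N_\alpha}\big)=\int_Ow_\lambda\,d\mu.\tag{28}$$

After a step from $B$ the age is 1. After any other step it has increased by 1. Thus

$$w_\lambda\circ\Theta=(1-e^{-\lambda})\,\mathbf 1\{x'>0\}+e^{-\lambda}\,w_\lambda\mathbf 1_{B^c}.$$

Multiply by $F\circ\Theta$ and integrate. The invariance of $\mu$ gives the exact identity

$$\int_Ow_\lambda\,F\circ\Theta\,d\mu=(e^\lambda-1)\int_{x>0}F\,d\mu+\int w_\lambda\,\big(F\circ\Theta-e^\lambda F\big)\,d\mu.$$

On $O$ we have $x\le4Y$, so $|F\circ\Theta-1|\le C\sqrt\lambda\,\Lambda$ there. On the right-hand side we use Proposition 2, the $\mathcal F$-measurability of $w_\lambda$, and the bounds $\int|F-V|\,d\mu\le C$ and $\int_0^\infty V\,dx\le C\lambda^{-1/2}$. This yields

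$$\Big|\int_Ow_\lambda\,d\mu-g_\alpha(\lambda)\Big|\le C\lambda+C\sqrt\lambda\int w_\lambda\,\Lambda\,d\mu.\tag{29}$$

We use (29) twice. First, it shows that $\int_Ow_\lambda\,d\mu=O(\sqrt\lambda)$. By (28), $\mathcal N_\alpha$ is almost surely finite, and with (21) this proves part (b). It also follows that $\mu(O\cap\{A=\infty\})=0$. Since $b_0\ne0$, the conditional probability of $B$ given $\mathcal F$ is strictly positive. Therefore $A<\infty$ almost everywhere on $\{x>0\}$.

Second, we now know that $w_\lambda\to0$ almost everywhere as $\lambda\to0$. By dominated convergence, the last integral in (29) tends to zero.

This convergence is uniform in $\alpha$. To see it, let $\lambda_k\to0$ and $\alpha_k\to\alpha$. For almost every state, the backward iterates at parameter $\alpha$, up to the finite age, avoid $\{x=x_c(W_0)\}$. The age at $\alpha_k$ then equals the age at $\alpha$ for large $k$, and dominated convergence applies again. We conclude that

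$$\Phi_*\,\mathbb E\big(1-e^{-\lambda\mathcal N_\alpha}\big)=g_\alpha(\lambda)+o(\sqrt\lambda)\qquad(\lambda\to0),\tag{30}$$

uniformly in $\alpha$.

### D. The tail

In the coordinate $z=\int_0^xdx'/D(x')$, the equation for $V$ is that of a string with mass function $x(z)$, and $g_\alpha(\lambda)=-dV/dz|_{z=0}$. We use two results of Krein's theory [17]:

1. There are a constant $c_\infty\ge0$ and a positive measure $\varsigma$ on $[0,\infty)$ such that $g_\alpha(\lambda)/\lambda=c_\infty+\int\varsigma(d\xi)/(\lambda+\xi)$.
2. The function $g_\alpha$ determines the mass function uniquely.

The bounds (24) hold for all $\lambda>0$, so $g_\alpha(\lambda)$ is comparable to $\sqrt\lambda$. Hence $c_\infty=0$, and $\varsigma$ is not concentrated at 0. Thus $\Pi_\alpha(t)=\int e^{-t\xi}\varsigma(d\xi)$ satisfies (8), and it is positive, real-analytic and strictly decreasing.

By (7), $D_\alpha(\sqrt n\,x)=D_{\alpha-\ln n}(x)$ for every real $n>0$. Therefore

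$$\sqrt n\,g_\alpha(\lambda/n)=g_{\alpha-\ln n}(\lambda),\qquad \sqrt n\;\Pi_\alpha(nt)=\Pi_{\alpha-\ln n}(t).\tag{31}$$

In particular, $\Psi(\vartheta)=\Pi_{-\vartheta}(1)/\Phi_*$, which is $2\pi$-periodic. If $\Psi$ were constant, $g_0$ would be a multiple of $\sqrt\lambda$, as it is for a homogeneous string. By uniqueness $D_0$ would then be constant, which we excluded in Sec. V A.

Finally, let $n\to\infty$, with $\alpha$ allowed to vary so that $\ln n-\alpha\to\vartheta$ modulo $2\pi$. The non-increasing functions $t\mapsto\Phi_*\sqrt n\;\mathbb P(\mathcal N_\alpha>nt)$ have Laplace transforms

$$\frac{\Phi_*\sqrt n}\lambda\;\mathbb E\big(1-e^{-\lambda\mathcal N_\alpha/n}\big)\ \longrightarrow\ \frac{g_{-\vartheta}(\lambda)}\lambda,$$

by (30) and (31). By the continuity theorem for Laplace transforms [18], their integrals over bounded intervals converge to those of $\Pi_{-\vartheta}$. The functions are monotone and $\Pi_{-\vartheta}$ is continuous, so they converge pointwise. Taking $t=1$ and using compactness of the circle, we obtain

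$$\sup_\alpha\Big|\sqrt n\;\mathbb P(\mathcal N_\alpha>n)-\Psi(\ln n-\alpha)\Big|\ \longrightarrow\ 0.\tag{32}$$

Now fix $t>1$. Every subsequence of $N$ has a further subsequence on which $\alpha_N$ converges modulo $2\pi$, say to $\alpha$. By part (b), the limit points of $\mathbb P_N(\tau>tL)$ along it lie between $\mathbb P(\mathcal N_\alpha>t)$ and $\mathbb P(\mathcal N_\alpha>t-1)$. Equation (32) and the uniform continuity of $\Psi$ then give part (c). ∎

## VI. Summary

We have derived the lifetime distribution of the fully-clustered state of the HMF model from the equations of motion, in the low-temperature limit (5). The collective motion suggested in Ref. [5] is a breathing oscillation of the cluster at twice the pendulum frequency. Its envelope decorrelates in a time of order $1/T$, which is comparable to the time $\frac12\ln N$ between two swings of the captured particle. The particle therefore receives correlated kicks.

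The survival probability decays as $t^{-1/2}\Psi(\ln t-\alpha_N)$. Since $\Pi_0$ is strictly decreasing, a histogram of $\tau/L$ with logarithmic bins of fixed ratio has height of order $t^{-3/2}$. The number of decades over which the law holds grows without bound with $N$.

The exponent comes from the diffusion of the particle's energy, while the modulation comes from the memory. With uncorrelated kicks, (22) would give a constant $D$ and a constant $\Psi$. With the actual correlations, the pattern repeats each time $t$ is multiplied by $e^{2\pi}\approx535$.

The result has two limitations. It concerns the Gibbs ensemble at zero total momentum, rather than a single orbit or a single energy shell. It also takes $N\to\infty$ before $t\to\infty$, so it neither locates the finite-$N$ cut-off nor predicts the exponents fitted in Ref. [5] at $N\le128$. Those exponents cannot describe the far tail of a normalized density. Whether the modulation found here accounts for them over a limited range of times is a question for simulations.
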